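\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{The deficit in the centro-affine isospectral inequality:\\ rigidity and optimal stability for general convex bodies}
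\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman proved that the first non-zero even eigenvalue $\lambda_{1,e}(K)$ of the Hilbert--Brunn--Minkowski operator of an origin-symmetric convex body $K \subset \R^n$ is at most $2n$, and that ellipsoids are the only smooth, strongly convex maximizers. We determine the deficit $2n - \lambda_{1,e}(K)$ up to dimensional constants, for \emph{every} origin-symmetric $K$. It is comparable to the size of the spherical harmonic components of degrees $0$, $2$ and $4$ of $h_K - 1$, in the best linear position having the volume of the unit ball. It follows that ellipsoids are the only maximizers without any regularity assumption, which answers a question of Milman, and that the inequality is stable, with a modulus of optimal order in every dimension. Along the way we prove that $\lambda_{1,e}$ is continuous in the Hausdorff metric, as conjectured by He and Liu. As an application, we obtain rigidity of local minimizers in the even $L^p$-Minkowski problem for arbitrary measures, at and near $p=-n$.
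\end{abstract}

\section{Introduction}

Let $n \geq 2$. The even $L^p$-Minkowski problem asks which even measures $\mu$ on $S^{n-1}$ can be written as
\begin{equation} \label{eq:Lp}
h_K^{1-p} S_K = \mu
\end{equation}
with $K$ in the class $\K_e$ of origin-symmetric convex bodies in $\R^n$, and whether $K$ is unique. Here $h_K$ is the support function and $S_K$ the surface-area measure; further notation is collected in Section \ref{sec:prelim}. When $K$ is smooth and positively curved, the linearization of (\ref{eq:Lp}) is $\Delta_K + (n-p) \Id$, where
\[
\Delta_K z := \tr \big( (D^2 h_K)^{-1} D^2 (z h_K) \big) - (n-1) z
\]
is the Hilbert--Brunn--Minkowski operator of Kolesnikov and Milman \cite{KM}. Its spectrum is invariant under linear images of $K$, and the uniqueness question is governed by the first non-zero eigenvalue $\lambda_{1,e}(K)$ of $-\Delta_K$ on even functions.

Following Putterman \cite{Putterman} and Milman \cite{Milman}, this eigenvalue is extended to all of $\K_e$ by means of mixed volumes. Let $\E$ and $\Var$ refer to the probability measure $h_K S_K / (n V(K))$, and set
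\begin{equation} \label{eq:def}
\lambda_{1,e}(K) := \inf_{L} \mathcal{R}(K,L) , \qquad \mathcal{R}(K,L) := (n-1) \frac{\E z^2 - V(L[2],K[n-2]) / V(K)}{\Var z} ,
\end{equation}
where $z = h_L / h_K$ and the infimum is over $L \in \K_e$ with $\Var z > 0$. This is the quantity denoted by $\lambda^C_{1,e}(K)$ in \cite{Milman}.

The lower bound $\lambda_{1,e} \geq n$ is equivalent to the log-Brunn--Minkowski inequality, a proof of which was recently presented in \cite{OpenAI}; we shall not use it. In the other direction, Milman \cite[Theorems 1.1 and 1.10]{Milman} established the Szeg\H{o}--Weinberger type inequality
\begin{equation} \label{eq:Milman}
\lambda_{1,e}(K) \leq 2n \qquad \forall K \in \K_e .
\end{equation}
Among $C^2$ bodies of positive curvature, he showed that equality characterizes ellipsoids. For general $K$ he showed that a maximizer is a linear image of a tangential body of a ball, and asked whether it must be an ellipsoid \cite[Remarks 1.11 and 5.1]{Milman}. We are not aware of a quantitative version of (\ref{eq:Milman}), even for smooth bodies.

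\subsection{The size of the deficit}

Let $B$ be the Euclidean unit ball and $\sigma$ the uniform probability measure on $S^{n-1}$. Let $\Pi$ be the orthogonal projection in $L^2(\sigma)$ onto the spherical harmonics of degrees $0$, $2$ and $4$. Define the linear invariant
\[
\kappa(K) := \inf \left\{ \norm{\Pi (h_{TK} - 1)}_{L^2(\sigma)} \; ; \; T \in GL_n ,\ V(TK) = V(B) \right\} .
\]

\begin{thm} \label{thm:main}
There are $c_n , C_n > 0$, depending only on $n$, so that for all $K \in \K_e$:
\[
c_n \, \kappa(K) \leq 2n - \lambda_{1,e}(K) \leq C_n \, \kappa(K) .
\]
The same holds if the infimum defining $\kappa(K)$ is replaced by its value at the $S_2$-isotropic position of $K$ of volume $V(B)$.
\end{thm}

Thus finitely many linear functionals of $h_K$ determine the order of the deficit. They do detect ellipsoids, because the component of degree $0$ is the deficit in Urysohn's inequality. Indeed,
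\[
\kappa(K) \geq \U(K) := \inf \Big\{ \int h_{TK} \, d\sigma - 1 \; ; \; T \in GL_n ,\ V(TK) = V(B) \Big\} \geq 0 .
\]
Write $d_{BM}$ for the Banach--Mazur distance, and put $\Phi_n(0) := 0$ and
\[
\Phi_2(t) := t^2 , \qquad \Phi_3(t) := \frac{t^2}{\log(e + 1/t)} , \qquad \Phi_n(t) := t^{\frac{n+1}{2}} \quad (n \geq 4) .
\]

\begin{cor} \label{cor:stability}
For all $K \in \K_e$:
\begin{equation} \label{eq:stability}
2n - \lambda_{1,e}(K) \geq c_n \, \U(K) \geq c_n' \, \Phi_n\big(d_{BM}(K,B) - 1\big) ,
\end{equation}
where $c_n, c_n' > 0$. In particular, $\lambda_{1,e}(K) = 2n$ if and only if $K$ is an ellipsoid. The estimates are of optimal order: in every dimension, the three terms in (\ref{eq:stability}) are comparable along a family of non-ellipsoids converging to $B$.
\end{cor}

We do not track the dependence of the constants on $n$. Origin-symmetry cannot be dropped, even from (\ref{eq:Milman}); see Remark \ref{rem:simplex}.

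\subsection{The non-smooth case}

Besides (\ref{eq:def}), Milman considered the lower and upper limits of $\lambda_{1,e}$ along smooth approximations of $K$, which a priori may be smaller. All three definitions in fact agree.

\begin{thm} \label{thm:continuity}
The function $\lambda_{1,e}$ is continuous on $\K_e$ in the Hausdorff metric.
\end{thm}

Continuity was conjectured by He and Liu \cite{HeLiu}, for an equivalent definition (see Remark \ref{rem:HeLiu}). Hu and Ivaki \cite{HuIvaki} proved it for polytopes converging to a polytope. We need Theorem \ref{thm:continuity} because our proof of Theorem \ref{thm:main} uses test functions which do not come from convex bodies $L$.

\subsection{Implications for the even $L^p$-Minkowski problem}

For $p < 0$ and a non-zero finite even Borel measure $\mu$, equation (\ref{eq:Lp}) is, up to scaling, the Euler--Lagrange equation of
\[
F_{\mu,p}(K) := \frac{1}{p} V(K)^{-p/n} \int h_K^p \, d\mu .
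\]

\begin{cor} \label{cor:Lp}
Let $K$ be a local minimum point of $F_{\mu,p}$ on $\K_e$ in the Hausdorff metric. Then $p \geq -n$ and
\[
\Phi_n\big(d_{BM}(K,B) - 1\big) \leq C_n \, \kappa(K) \leq C_n' (n+p) .
\]
If $p=-n$, then $K$ is an ellipsoid and $\mu$ is a multiple of $\sigma$.
\end{cor}

The statement for $p \leq -n$ was obtained in \cite[Theorem 1.9]{Milman} under regularity assumptions on $K$ or on $\mu$. The estimate for $p > -n$ is uniform in $\mu$.

\subsection{Method of proof}

We start from Milman's test functions, the squares of the first eigenfunctions of $\Delta_K$, and from his choice of position. His argument only sees moments of order four, and these do not characterize ellipsoids (Remark \ref{rem:design}). We show instead that when the deficit is small, \emph{all} products of two first eigenfunctions are approximate eigenfunctions. This is an approximate Stein identity for the sphere, which we test against a Moreau envelope of $h_K$. For earlier uses of Stein's method for eigenfunctions and spectral stability, see Ledoux \cite{Ledoux}, Fathi--Gentil--Serres \cite{FGS} and Serres \cite{Serres}. The moduli $\Phi_n$ are those found by Fuglede \cite{Fuglede} for the isoperimetric inequality, and the passage from $\U$ to $d_{BM}$ follows his interpolation argument.

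\medskip

Sections \ref{sec:prelim} and \ref{sec:calc} contain background and the basic identities. Theorem \ref{thm:continuity} is proved in Section \ref{sec:continuity}. Section \ref{sec:ball} compares a body to the ball in terms of its mean width. Theorem \ref{thm:main} and Corollary \ref{cor:stability} are proved in Section \ref{sec:main}, and Corollary \ref{cor:Lp} in Section \ref{sec:Lp}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

Unless stated otherwise, $c, C > 0$ and the constants implicit in $O(\cdot)$ depend only on $n$. Euclidean derivatives are denoted by $\nabla$ and $\Delta$, and spherical ones by $\nabla_S$ and $\Delta_S$. We set $D^2 h := \nabla_S^2 h + h \Id$ and $\norm{f}_{H^1}^2 := \int (f^2 + |\nabla_S f|^2) d\sigma$. Matrices carry the Hilbert--Schmidt inner product.

Let $\K^\infty_+$ be the class of smooth, positively curved convex bodies with the origin in their interior. Its subclass $\K^\infty_{+,e}$ of origin-symmetric bodies is dense in $\K_e$. When $K$ is clear from the context, $h$ is its support function and $\rho$ its radial function.

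\subsection{Brunn--Minkowski theory}

We use the following facts from \cite{Schneider}. Mixed volumes are continuous, and surface-area and curvature measures weakly continuous, in the Hausdorff metric. The quantity $(V(K[j],B[n-j])/V(B))^{1/j}$ is non-increasing in $j$. Minkowski's first inequality reads $V(K,L[n-1])^n \geq V(K) V(L)^{n-1}$. A body in $\K_e$ is determined by its surface-area measure. Every smooth positive even density is the density of $S_L$ for some $L \in \K^\infty_{+,e}$ \cite{ChengYau}.

\subsection{Hilbert--Brunn--Minkowski operator}

Let $K \in \K^\infty_+$. Functions of $u \in S^{n-1}$ are regarded as random variables under $h S_K / (n V(K))$. Define
\[
X := \nabla h(u) \in \partial K , \qquad Y := u / h(u) , \qquad Z := Y - X .
\]
Then $\scalar{X,Y} = 1$, and the law of $X/|X|$ is proportional to $\rho^n \sigma$. By the divergence theorem, every smooth vector field $v$ satisfies
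\begin{equation} \label{eq:div}
\E \scalar{v(X),Y} = \frac{1}{n V(K)} \int_K \dv v \, dx .
\end{equation}

Put $\Gamma(f,g) := h \scalar{(D^2 h)^{-1} \nabla_S f , \nabla_S g}$ and $\EE(f,g) := \E \Gamma(f,g)$. For any bilinear form, we write a repeated argument only once. By \cite{KM,Milman}, $\Delta_K$ is a diffusion operator with
\begin{equation} \label{eq:ibp}
\EE(f,g) = -\E f \Delta_K g , \qquad -\Delta_K Y = (n-1) Y .
\end{equation}
If $K, L \in \K^\infty_{+,e}$, then $\mathcal{R}(K,L) = \EE(z) / \Var z$, and $\lambda_{1,e}(K)$ is the infimum of $\EE(f) / \Var f$ over non-constant even $f \in C^1$. Kolesnikov and Milman \cite{KM} proved that
\begin{equation} \label{eq:KM}
\lambda_{1,e}(K) \geq n-1+c \qquad \forall K \in \K^\infty_{+,e} .
\end{equation}
As an infimum of continuous functions, $\lambda_{1,e}$ is upper semi-continuous on $\K_e$. We write $\delta = \delta(K) := 2n - \lambda_{1,e}(K) \in [0,n+1]$.

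\subsection{$S_2$-isotropic position}

We call $K \in \K_e$ \emph{normalized} if $\E \, Y \otimes Y = \frac{1}{n} \Id$. This is the $S_2$-isotropic position of Lutwak--Yang--Zhang \cite{LYZ}, with a particular scaling. For any $K \in \K_e$, the body $TK$ with $T = (n \E \, Y \otimes Y)^{1/2}$ is normalized, and it depends continuously on $K$. A normalized body satisfies
\begin{equation} \label{eq:normalized}
K \subset \sqrt{n} B , \qquad V(K) \geq V(B) .
\end{equation}
Indeed, $|x|^2 / n = \E \scalar{x,Y}^2 \leq 1$ for $x \in K$. The surface area of $K$ is $n V(K) \E |Y| \leq n V(K)$, so the second claim follows from the isoperimetric inequality.

\section{Calculations} \label{sec:calc}

Let $K \in \K^\infty_+$. Define the symmetric matrices
\[
\tau_{ab} := \Gamma(Y_a,Y_b) , \qquad \Theta := \tau + Y \otimes Y - \Id .
\]
Note that $\tau \geq 0$, and that $\Theta = 0$ when $K = B$. By the chain rule,
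\begin{equation} \label{eq:chain}
\Delta_K (F(Y)) = \scalar{\tau , \nabla^2 F(Y)} - (n-1) \scalar{Y , \nabla F(Y)} .
\end{equation}
For a symmetric matrix $A$ set $q_A := \scalar{AY,Y}$, and let
\[
\Q(f,g) := \EE(f,g) - 2n \Cov(f,g) .
\]

\begin{lemma} \label{lem:identities}
For all $f \in C^1(S^{n-1})$:
\begin{align}
\label{eq:Q} \Q(q_A , f) & = -2 \Cov(f , \scalar{A,\Theta}) , \\
\label{eq:Theta} \Theta_{bc} & = \Gamma(Z_b,Y_c) + Z_b Y_c , \\
\label{eq:Theta-weak} \E f \Theta_{bc} & = \E Z_b \big( n f Y_c - \Gamma(f,Y_c) \big) .
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq:chain}), $(\Delta_K + 2n) q_A = 2 \scalar{A,\Theta} + 2 \tr A$, which gives (\ref{eq:Q}). For $e \perp u$ we have
\begin{equation} \label{eq:dY}
dX(e) = (D^2 h) e , \qquad dY(e) = (e - \scalar{X,e} Y) / h .
\end{equation}
Summing over an orthonormal basis of $u^\perp$ gives $\Gamma(X_b,Y_c) = \Id_{bc} - X_b Y_c$, which is (\ref{eq:Theta}). Finally, $\EE(f Z_b , Y_c) = (n-1) \E f Z_b Y_c$ by (\ref{eq:ibp}). The product rule and (\ref{eq:Theta}) now give (\ref{eq:Theta-weak}).
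\end{proof}

The next statement exploits the slack in Milman's averaging argument.

\begin{prop} \label{prop:Stein}
Let $K \in \K^\infty_{+,e}$ be normalized. Then for every even $f \in C^1(S^{n-1})$ and every $\xi \in S^{n-1}$:
\begin{gather}
\label{eq:radial} \E (|Y| - 1)^2 \leq C \delta , \\
\label{eq:Stein} |\E f \Theta| \leq C \sqrt{\delta \, \EE(f)} , \\
\label{eq:fourth} \Big| \E \scalar{Y,\xi}^4 - \int \scalar{u,\xi}^4 d\sigma \Big| \leq C \delta .
\end{gather}
\end{prop}

\begin{proof}
By (\ref{eq:normalized}) and symmetry, $K \supset cB$, so $|Y| \leq C$. By (\ref{eq:ibp}), $\E \Theta = n \E \, Y \otimes Y - \Id = 0$. Put $q := |Y|^2$, so that $\E q = 1$. Since $\Gamma(q) = 4 \scalar{\tau Y,Y}$, and by (\ref{eq:Q}) with $A = \Id$,
\[
\E \scalar{\Theta Y,Y} = \tfrac{1}{4} \EE(q) + \Var q , \qquad \E \, q \tr \Theta = -\tfrac12 \Q(q) = n \Var q - \tfrac{1}{2} \EE(q) .
\]
Let $(A_j)$ be an orthonormal basis of the traceless symmetric matrices. Then (\ref{eq:Q}) yields
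\[
\sum_j \Q(q_{A_j}) = -2 \E \scalar{Y \otimes Y - \tfrac{q}{n} \Id , \Theta} = -\frac{n+2}{2n} \EE(q) .
\]
The form $\mathcal{P} := \Q + \delta \Cov = \EE - \lambda_{1,e}(K) \Cov$ satisfies $0 \leq \mathcal{P} \leq \EE$ on even functions, and
\[
\sum_j \mathcal{P}(q_{A_j}) + \frac{n+2}{2n} \EE(q) = \delta \sum_j \Var q_{A_j} \leq C \delta .
\]
Hence $\EE(q) \leq C \delta$, and $\mathcal{P}(q_A) \leq C \delta |A|^2$ for every symmetric $A$.

Since $\lambda_{1,e} \geq 1$, we get $\E(|Y|-1)^2 \leq \Var q \leq \EE(q)$, which is (\ref{eq:radial}). For $|A| = 1$, the Cauchy--Schwarz inequality for $\mathcal{P}$ gives
\[
2 |\E f \scalar{A,\Theta}| \leq |\mathcal{P}(q_A,f)| + \delta |\Cov(q_A,f)| \leq C \sqrt{\delta \, \EE(f)} ,
\]
which is (\ref{eq:Stein}).

Finally, let $\ell = \scalar{Y,\xi}$. As in \cite[Proposition 3.1]{Milman}, $\EE(\ell^2) = \frac43 \EE(\ell^3,\ell) = \frac{4}{3}(n-1) \E \ell^4$. Therefore
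\[
\Q(\ell^2) = \frac{2(n+2)}{3} \Big( \frac{3}{n(n+2)} - \E \ell^4 \Big) .
\]
Since $|\Q(\ell^2)| \leq C \delta$ and $\int \scalar{u,\xi}^4 d\sigma = \frac{3}{n(n+2)}$, this proves (\ref{eq:fourth}).
\end{proof}

\section{Compactness and continuity} \label{sec:continuity}

In this section, constants may also depend on a number $R$ with $R^{-1} B \subset K \subset R B$. For $K \in \K^\infty_+$, (\ref{eq:dY}) shows that $|dY(e)|$ is comparable to $|e|$. Hence $\tr \tau$ is comparable to the mean curvature:
\begin{equation} \label{eq:mean-curvature}
c \tr (D^2 h)^{-1} \leq \tr \tau \leq C \tr (D^2 h)^{-1} .
\end{equation}
Given a function $w$ of the normal $u$, define $\tilde w$ on $S^{n-1}$ by $\tilde w(X/|X|) = w$.

The following lemma is related to the Sobolev inequality of Tian and Wang \cite{TianWang} for the linearized Monge--Amp\`ere operator. For polytopes, the bound on the signed square and the resulting compactness are due to Hu and Ivaki \cite{HuIvaki}.

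\begin{lemma} \label{lem:compact}
Let $K \in \K^\infty_+$ and $w \in C^1(S^{n-1})$. Then
\begin{equation} \label{eq:Sobolev}
\E \, w^2 \tr \tau + \big\Vert \tilde w |\tilde w| \big\Vert_{W^{1,1}(\sigma)} \leq C (\E w^2 + \EE(w)) .
\end{equation}
Consequently:
\begin{enumerate}
\item As $K$ and $w$ vary with $R$ and $\E w^2 + \EE(w)$ bounded, the functions $\tilde w$ form a precompact subset of $L^2(\sigma)$.
\item If $-\Delta_K w = \lambda w$ with $\lambda \leq 2n$ and $\E w^2 = 1$, then $\norm{w}_\infty \leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:ibp}), $\sum_a \EE(w^2 Y_a , Y_a) = (n-1) \E w^2 |Y|^2$. Expanding the left-hand side,
\[
\E \, w^2 \tr \tau \leq C \E w^2 + C \sqrt{\EE(w) \, \E \, w^2 \tr \tau} ,
\]
which bounds the first term in (\ref{eq:Sobolev}). The gradient of $w$ on $\partial K$ is $(D^2 h)^{-1} \nabla_S w$, and the radial projection of $\partial K$ is $C$-bi-Lipschitz. So (\ref{eq:mean-curvature}) gives
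\begin{equation} \label{eq:gradient}
|\nabla_S \tilde w|^2(X/|X|) \leq C \, \Gamma(w) \tr \tau .
\end{equation}
By Cauchy--Schwarz, $\int |\tilde w| |\nabla_S \tilde w| d\sigma \leq C \sqrt{\EE(w) \, \E \, w^2 \tr \tau}$, and (\ref{eq:Sobolev}) follows.

Assertion (1) follows from the compactness of $W^{1,1} \subset L^1$ and the inequality $(a-b)^2 \leq 2 \big| a|a| - b|b| \big|$.

For (2) we use Moser iteration. Put $\beta = \frac{n}{n-1}$ and $\norm{f}_r = (\E |f|^r)^{1/r}$. Since $W^{1,1} \subset L^\beta$, we have $\norm{f}_{2\beta}^2 \leq C (\E f^2 + \EE(f))$. For $f = |w|^{s-1} w$ with $s \geq 1$, we have $\EE(f) = \frac{\lambda s^2}{2s-1} \E |w|^{2s}$. Hence $\norm{w}_{2 s \beta} \leq (Cs)^{1/(2s)} \norm{w}_{2s}$, and it remains to iterate over $s = 1, \beta, \beta^2, \ldots$
\end{proof}

To prove continuity, we replace an eigenfunction by a test body $L$ which stays at a definite distance from $K$. The body is obtained by solving a Minkowski problem and is analyzed with the arithmetic-geometric means inequality. The same pairing of tools appears in Demailly's proof of Hodge-type inequalities \cite{Demailly}.

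\begin{lemma} \label{lem:test-body}
Let $K \in \K^\infty_{+,e}$. For every $t \in (0,c)$ there is $L \in \K^\infty_{+,e}$ with
\[
cB \subset L \subset CB , \qquad (1 - Ct) S_K \leq S_L \leq (1 + Ct) S_K ,
\]
such that $z = h_L / h_K$ satisfies
\[
\Var z \geq c t^2 , \qquad \mathcal{R}(K,L) \leq \lambda_{1,e}(K) + C t + C \osc z .
\]
\end{lemma}

\begin{proof}
Let $w$ be an even eigenfunction for $\lambda_{1,e}(K)$, with $\E w = 0$ and $\E w^2 = 1$. It is smooth, and $|w| \leq C$ by Lemma \ref{lem:compact}. By (\ref{eq:Milman}) and (\ref{eq:KM}), $\gamma := \lambda_{1,e}(K) - (n-1) \in [c,n+1]$. Let $L \in \K^\infty_{+,e}$ solve $S_L = (1 - t w) S_K$, and put $a := \E z w$.

By the arithmetic-geometric means inequality,
\[
(\Delta_K + n-1) z = \tr \big( (D^2 h_K)^{-1} D^2 h_L \big) \geq (n-1) (1 - tw)^{\frac{1}{n-1}} .
\]
We may therefore write
\begin{equation} \label{eq:z}
(\Delta_K + n-1) z = n-1 - t w + r , \qquad r \geq -C t^2 .
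\end{equation}
Since $\E w = 0$, we have $V(K,L[n-1]) = V(K)$. Minkowski's first inequality then gives
\[
1 \geq V(L) / V(K) = \E z (1 - tw) = \E z - t a .
\]
Integrating (\ref{eq:z}) gives $\E r = (n-1)(\E z - 1) \leq (n-1) t a$. As $r \geq -Ct^2$, it follows that $\E |r| \leq C (t |a| + t^2)$.

Integrating (\ref{eq:z}) against $w$ gives $|\gamma a - t| = |\E r w| \leq C (t|a| + t^2)$. For small $t$ we conclude that
\[
a = t / \gamma + O(t^2) , \qquad \E |r| = O(t^2) , \qquad \Var z \geq a^2 \geq c t^2 .
\]
Integrating (\ref{eq:z}) against $z - \E z$ gives
\[
\EE(z) - (n-1) \Var z = t a - \E r (z - \E z) \leq t a + C t^2 \osc z .
\]
Dividing by $\Var z \geq a^2$ proves the bound on $\mathcal{R}(K,L)$.

Finally, $\E z$ and $V(L)/V(K)$ are both $1 + O(t^2)$. For $x \in L$, Cauchy's projection formula gives $\E z \geq \E |\scalar{x,Y}| \geq c |x|$. Hence $L \subset CB$, and the volume bound then gives $L \supset cB$.
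\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Only lower semi-continuity is in question. Let $K_i \to K$ in $\K_e$ with $\lambda_{1,e}(K_i) \to \lambda$. We must show that $\lambda_{1,e}(K) \leq \lambda$. By upper semi-continuity at each $K_i$, we may assume that $K_i \in \K^\infty_{+,e}$. One value of $R$ serves all $i$.

Fix a small $t$ and let $L_i$ be given by Lemma \ref{lem:test-body} for $K_i$. A subsequence converges to some $L^t \in \K_e$. All the estimates of the lemma pass to the limit, since the denominator of $\mathcal{R}$ stays above $ct^2$. Thus
\[
\lambda_{1,e}(K) \leq \mathcal{R}(K,L^t) \leq \lambda + Ct + C \osc (h_{L^t} / h_K) .
\]
As $t \to 0$, every limit point of $L^t$ belongs to $\K_e$ and has surface-area measure $S_K$. Hence $L^t \to K$, and the oscillation tends to $0$.
\end{proof}

\begin{rem} \label{rem:HeLiu}
He and Liu \cite{HeLiu} use even test functions $z \in C^2$, and define their energy by smooth approximation of $K$. The resulting quantity is upper semi-continuous, so by Theorem \ref{thm:continuity} it is at least $\lambda_{1,e}(K)$.

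For the converse, take $z_j = h_{L_j} / h_{K_j}$ with smooth $L_j \to L$ and $K_j \to K$. Cut off $\Psi(a,b,c) = ab/c$ to a smooth $1$-homogeneous function supported in the open positive octant. For large $M$, the function $\Psi + M |\cdot|$ is convex there and non-decreasing in each variable. So $z_j h_K = \Psi(h_{L_j},h_K,h_{K_j})$ is a difference of two support functions depending continuously on the three bodies. By continuity of mixed volumes, the Rayleigh quotient of $z_j$ tends to $\mathcal{R}(K,L)$. Hence the two definitions agree.
\end{rem}

\section{Comparison with the ball} \label{sec:ball}

Set
\[
\eps = \eps(K) := \int (h - 1) d\sigma , \qquad \B := \{ K \in \K^\infty_{+,e} \; ; \; V(K) \geq V(B) ,\ \eps(K) \leq n \} .
\]
Every $K \in \B$ satisfies $\eps \geq 0$ and $cB \subset K \subset CB$, so constants once again depend only on $n$. By (\ref{eq:normalized}), normalized smooth bodies belong to $\B$.

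\begin{lemma} \label{lem:ball}
Let $K \in \B$, and let $H$ be a $1$-Lipschitz function on $S^{n-1}$. Then
\begin{gather}
\label{eq:H1} \norm{h-1}_{H^1}^2 + \int (h - \rho) d\sigma + \int (\rho-1)^2 d\sigma + \Big( \frac{V(K)}{V(B)} - 1 \Big) \leq C \eps , \\
\label{eq:Z} \E (1 + \tr \tau) |Z|^2 \leq C \eps , \\
\label{eq:Lip} \E (1 + \tr \tau) H(u)^2 \leq C \int H^2 d\sigma + C \eps .
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
1 \leq \frac{V(K[2],B[n-2])}{V(B)} = (1+\eps)^2 + \Var_\sigma h - \frac{1}{n-1} \int |\nabla_S h|^2 d\sigma .
\]
Since $h$ is even, $\Var_\sigma h \leq \frac{1}{2n} \int |\nabla_S h|^2 d\sigma$. Hence $\norm{h-1}^2_{H^1} \leq C \eps$. As $\rho \leq h$, it follows that
\[
1 \leq \frac{V(K)}{V(B)} = \int \rho^n d\sigma \leq \int h^n d\sigma \leq 1 + C \eps .
\]
Since $h^n - \rho^n \geq c (h - \rho)$, the rest of (\ref{eq:H1}) follows.

Now let $L := K + B$. By (\ref{eq:mean-curvature}) and the inequality $\det(D^2 h) (1 + \tr (D^2 h)^{-1}) \leq \det(\Id + D^2 h)$,
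\begin{equation} \label{eq:parallel}
\E (1 + \tr \tau) f \leq C \int f \, dS_L \qquad \forall f \geq 0 .
\end{equation}
The point of $\partial L$ with normal $u$ is $X + u = \rho_L(\theta) \theta$, where $\theta \in S^{n-1}$. The image of $S_L$ under $u \mapsto \theta$ is at most $C \sigma$. Moreover, $\rho + 1 \leq \rho_L \leq h + 1$.

The surface area of $L$ is at most $n V(B) (2+\eps)^{n-1}$. By Jensen's inequality,
\[
\frac{1}{n V(B)} \int \scalar{\theta,u} dS_L = \int \rho_L^{n-1} d\sigma \geq \Big( 2 + \eps - \int (h-\rho) d\sigma \Big)^{n-1} .
\]
Subtracting and using (\ref{eq:H1}), we obtain $\int |\theta - u|^2 dS_L \leq C \eps$. Also by (\ref{eq:H1}), $\int (\rho_L(\theta) - 2)^2 dS_L \leq C \eps$.

Since $|Y - u| \leq C |h-1| \leq C |X-u|$, we have
\[
|Z| \leq C |X - u| \leq C \big( |\rho_L(\theta) - 2| + |\theta - u| \big) , \qquad |H(u)| \leq |H(\theta)| + |\theta - u| .
\]
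Now (\ref{eq:parallel}) gives (\ref{eq:Z}) and (\ref{eq:Lip}).
\end{proof}

We record three consequences for $K \in \B$. First, let $P$ be a polynomial of degree at most $4$ with bounded coefficients and $\int_B P \, dx = 0$. Integrating in polar coordinates and using (\ref{eq:H1}),
\begin{equation} \label{eq:poly}
\frac{1}{n V(K)} \int_K P \, dx = \int P \, (h-1) d\sigma + O(\eps) .
\end{equation}
Second, (\ref{eq:Theta-weak}), (\ref{eq:Z}) and $|\Gamma(f,Y_c)|^2 \leq \Gamma(f) \tr \tau$ give
\begin{equation} \label{eq:Theta-small}
|\E f \Theta|^2 \leq C \eps \, (\E f^2 + \EE(f)) .
\end{equation}
Third, if $F$ and $\nabla F$ are $O(1)$ on the range of $Y$, then
\begin{equation} \label{eq:Christoffel}
t_{abc} := \E F(Y) Z_a \Theta_{bc} = O(\eps) .
\end{equation}
To see this, note that $Z_a \Theta_{bc} + Z_b \Theta_{ac} = \Gamma(Z_a Z_b , Y_c) + 2 Z_a Z_b Y_c$ by (\ref{eq:Theta}). So by (\ref{eq:ibp}) and (\ref{eq:Z}),
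\[
t_{abc} + t_{bac} = \E Z_a Z_b \big( (n+1) F(Y) Y_c - (\tau \nabla F(Y))_c \big) = O(\eps) .
\]
As $t_{abc} = t_{acb}$, we have $2 t_{abc} = (t_{abc} + t_{bac}) + (t_{acb} + t_{cab}) - (t_{bca} + t_{cba})$, and (\ref{eq:Christoffel}) follows.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:stability}} \label{sec:main}

\subsection{Lower bound on the deficit}

\begin{prop} \label{prop:eps}
If $K \in \K^\infty_{+,e}$ is normalized, then $\eps \leq C \delta$.
\end{prop}

\begin{proof}
We may assume that $\eps > 0$.

\medskip
\noindent \textbf{Step 1: a test function.} For $t \in (0,1)$ to be chosen, define the even function
\[
\psi(y) := \max_{x \in K} \Big( \scalar{x,y} - \frac{t}{2} |x|^2 \Big) - \frac12 |y|^2 , \qquad y \in \R^n .
\]
Then $\nabla \psi(y) = p_K(y/t) - y$, where $p_K$ is the metric projection onto $K$, which is $1$-Lipschitz. Since $p_K(X + (\frac1t - 1) u) = X$, we have $|p_K(u/t) - X| \leq |u - X|$. Hence $|\nabla \psi(u)| \leq 2 |X - u|$. Note also that $\int |X-u|^2 d\sigma = \norm{h-1}^2_{H^1} \leq C \eps$.

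Taking $x = X$ in the maximum gives
\[
\int \psi \, d\sigma \geq 1 + \eps - \frac{t}{2} \big( 1 + 2 \eps + \norm{h-1}_{H^1}^2 \big) - \frac12 \geq \frac{1-t}{2} + \frac{\eps}{2} ,
\]
once $t$ is fixed to be a small dimensional constant. On the other hand, for $x \in K$,
\[
\scalar{x,Y} - \frac{t}{2} |x|^2 = (1-t) \scalar{x,Y} + t \Big( \scalar{x,Y} - \frac12 |x|^2 \Big) \leq 1 - t + \frac{t}{2} |Y|^2 .
\]
Since $\E |Y|^2 = 1$, this gives $\E \psi(Y) \leq \frac{1-t}{2}$.

After mollifying and subtracting a constant, we obtain a smooth even $\psi$ with
\begin{equation} \label{eq:psi}
|\nabla^2 \psi| \leq C , \qquad \int \psi \, d\sigma = 0 , \qquad \int |\nabla \psi|^2 d\sigma \leq C \eps , \qquad -\E \psi(Y) \geq \frac{\eps}{3} .
\end{equation}
In particular, $\psi$ and $\nabla \psi$ are $O(1)$ on $S^{n-1}$, and $\int \psi^2 d\sigma \leq C \eps$ by Poincar\'e's inequality. By (\ref{eq:Lip}), $\E (\psi(u)^2 + |\nabla \psi(u)|^2) \leq C \eps$.

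Let $f(y) := |y|^{-2} \psi(y / |y|)$. By Taylor's theorem,
\[
|\psi(Y) - f(Y)| \leq C \big| |Y| - 1 \big| \Big( |\psi(u)| + |\nabla \psi(u)| + \big| |Y| - 1 \big| \Big) .
\]
Together with (\ref{eq:radial}) and (\ref{eq:psi}), this yields
\begin{equation} \label{eq:step1}
\eps / 3 \leq |\E f(Y)| + C \sqrt{\delta \eps} + C \delta .
\end{equation}

\noindent \textbf{Step 2: the Poisson equation.} Let $g$ be the even, mean-zero solution of $\Delta_S g = \psi$ on $S^{n-1}$, extended $0$-homogeneously. Then $\Delta g = f$ on $\R^n \setminus \{0\}$. By homogeneity, $\scalar{y,\nabla g(y)} = \scalar{\nabla^2 g(y) y , y} = 0$. Integrating (\ref{eq:chain}) gives $\E \scalar{\tau , \nabla^2 g(Y)} = 0$, and therefore
\[
\E \scalar{\Theta , \nabla^2 g(Y)} = -\E f(Y) .
\]
Applying (\ref{eq:Stein}) to the entries of $\nabla^2 g(Y)$, which are even, we get
\begin{equation} \label{eq:step2}
|\E f(Y)|^2 \leq C \delta \; \E \, |\nabla^3 g(u)|^2 \tr \tau .
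\end{equation}
By elliptic regularity on the sphere, $\int |\nabla^3 g|^2 d\sigma \leq C \norm{\psi}_{H^1}^2 \leq C \eps$.

\medskip
\noindent \textbf{Step 3: a Lipschitz majorant.} The Lipschitz constant of $\nabla^3 g$ is not under control, so we cannot apply (\ref{eq:Lip}) to it directly. Let $G = \partial_{abc} g$ and $u \in S^{n-1}$. For $r \leq 1/2$, let $m(r)$ be the mean of $G$ on the Euclidean sphere $\partial B(u,r)$. Using the divergence theorem twice,
\[
|m'(r)| = \frac{1}{|\partial B(u,r)|} \Big| \int_{B(u,r)} \partial_{abc} f \, dy \Big| \leq \sup_{B(u,1/2)} |\nabla^2 f| \leq C .
\]
Hence $|G(u)|$ is at most $Cr$ plus the mean of $|G|$ on $B(u,r)$.

Let $M$ be the Hardy--Littlewood maximal function of $|\nabla^3 g|$ on $S^{n-1}$. Given $v \in S^{n-1} \setminus \{u\}$, take $r = \min(|u-v|,1/2)$. The radial projection of $B(u,r)$ lies in a cap of radius $Cr$ centered at $v$. By homogeneity of $G$,
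\[
|\nabla^3 g(u)| \leq C \big( M(v) + |u-v| \big) .
\]
This also holds for $v = u$. Thus $|\nabla^3 g| \leq C H$ on $S^{n-1}$, where
\[
H(u) := \inf_{v \in S^{n-1}} \big( M(v) + |u-v| \big) .
\]
The function $H$ is $1$-Lipschitz and $0 \leq H \leq M$. The maximal theorem gives $\int H^2 d\sigma \leq C \eps$, and then (\ref{eq:Lip}) gives $\E |\nabla^3 g(u)|^2 \tr \tau \leq C \eps$.

By (\ref{eq:step1}) and (\ref{eq:step2}), $\eps \leq C \sqrt{\delta \eps} + C \delta$, which proves the proposition.
\end{proof}

\begin{prop} \label{prop:lower}
If $K \in \K^\infty_{+,e}$ is normalized, then $\norm{\Pi(sh-1)}_{L^2(\sigma)} \leq C \delta$, where $s := (V(B)/V(K))^{1/n}$.
\end{prop}

\begin{proof}
Let $P$ be a homogeneous harmonic polynomial of degree $k \in \{2,4\}$ with $\int P^2 d\sigma = 1$. By Taylor's theorem and Euler's identity,
\[
P(Y) = (1-k) P(X) + \scalar{\nabla P(X),Y} + O(|Z|^2) .
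\]
Apply (\ref{eq:div}) to the fields $\nabla P$ and $P(x) x$, whose divergences are $0$ and $(n+k) P$. With (\ref{eq:Z}) and (\ref{eq:poly}), this gives
\[
\E P(Y) = (1-k)(n+k) \int P \, (h-1) d\sigma + O(\eps) .
\]
If $k=2$, the left-hand side vanishes because $K$ is normalized. If $k=4$, it is $O(\delta)$ by (\ref{eq:fourth}), since fourth powers of linear forms span the quartic forms. The component of degree $0$ of $h-1$ is $\eps$, and $s = 1 + O(\eps)$ by (\ref{eq:H1}). Proposition \ref{prop:eps} completes the proof.
\end{proof}

\subsection{Upper bound on the deficit}

We first separate the quadratic functions from the rest of the even spectrum.

\begin{lemma} \label{lem:gap}
There is $\eps_0 \in (0,1)$, depending only on $n$, so that every $K \in \B$ with $\eps \leq \eps_0$ has the following properties.
\begin{enumerate}
\item $\Var q_A \geq c |A|^2$ for all traceless symmetric $A$.
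\item $\EE(w) \geq 3n \, \E w^2$ for every even $w \in C^1$ with $\E w = 0$ and $\E w q_A = 0$ for all such $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_i \in \B$ with $\eps(K_i) \to 0$. By (\ref{eq:H1}), $K_i \to B$. So the law of $Y$ tends to $\sigma$, which gives (1).

Suppose that (2) fails for functions $w_i$ on $K_i$ with $\E w_i^2 = 1$. By Lemma \ref{lem:compact}, we may assume that $\tilde w_i \to w$ in $L^2(\sigma)$. By (\ref{eq:Z}), $\E |Y - X/|X||^2 \to 0$. Hence $\E w_i F(Y) \to \int w F d\sigma$ for every $F$ continuous on $\R^n \setminus \{0\}$. Thus $w$ is even, has norm $1$, and is orthogonal to the harmonics of degrees $0$ and $2$.

Let $g$ be smooth and $0$-homogeneous on $\R^n \setminus \{0\}$. By (\ref{eq:chain}),
\begin{align*}
\EE(w_i , g(Y)) & = -\E \, w_i (\Delta g)(Y) - \E \, w_i \scalar{\Theta , \nabla^2 g(Y)} , \\
\EE(g(Y)) & = \E |\nabla g(Y)|^2 + \E \scalar{\Theta \nabla g(Y) , \nabla g(Y)} .
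\end{align*}
By (\ref{eq:Sobolev}), the functions $w_i \, \partial_{ab} g(Y)$ and $\partial_a g(Y) \partial_b g(Y)$ have bounded energy. So the terms containing $\Theta$ tend to $0$, by (\ref{eq:Theta-small}). Since $\EE(w_i) \leq 3n$, Cauchy--Schwarz gives in the limit
\[
\Big( \int w \, \Delta_S g \, d\sigma \Big)^2 \leq 3n \int |\nabla_S g|^2 d\sigma .
\]
As $g$ is arbitrary, $\int |\nabla_S w|^2 d\sigma \leq 3n$. But $w$ has only components of degree at least $4$, so this integral is at least $4(n+2)$, a contradiction.
\end{proof}

\begin{prop} \label{prop:upper}
If $K \in \K^\infty_{+,e}$ and $V(K) = V(B)$, then $\delta \leq C \eta$, where $\eta := \norm{\Pi(h-1)}_{L^2(\sigma)}$.
\end{prop}

\begin{proof}
Note that $\eps \leq \eta$. Since $\delta \leq n+1$, we may assume that $\eta \leq \eps_0$, so that $K \in \B$. We claim that
\begin{equation} \label{eq:Q-small}
|\Q(q_A)| \leq C \eta |A|^2 .
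\end{equation}
Let $|A| = 1$ and $F(y) := \scalar{Ay,y} - \E q_A$. By (\ref{eq:Q}) and (\ref{eq:Theta-weak}),
\begin{align*}
-\tfrac12 \Q(q_A) & = \E \scalar{AZ , n F(Y) Y - \tau \nabla F(Y)} \\
& = \E \scalar{Z , v(Y)} - \E \scalar{AZ , \Theta \nabla F(Y)} ,
\end{align*}
where $v(y) := A \big( n F y + \scalar{y,\nabla F} y - \nabla F \big)$ is an odd cubic vector field. The last term is $O(\eps)$ by (\ref{eq:Christoffel}). By (\ref{eq:Z}), replacing $v(Y)$ with $v(X)$ also costs $O(\eps)$. Since $\scalar{X,Y} = 1$, (\ref{eq:div}) gives
\[
\E \scalar{Z,v(X)} = \frac{1}{n V(K)} \int_K P \, dx , \qquad P := \dv \big( v - \scalar{v,x} x \big) .
\]
The polynomial $P$ is even and has degree at most $4$. Moreover $\int_B P \, dx = 0$, because the field $v - \scalar{v,x} x$ is tangent to $S^{n-1}$. So (\ref{eq:poly}) proves (\ref{eq:Q-small}).

Now write an even $f \in C^1$ as $f = \mathrm{const} + q_A + w$, with $A$ traceless and $w$ as in Lemma \ref{lem:gap}. Then $\Var f \geq \Var q_A \geq c |A|^2$ and $\Q(w) \geq \frac13 \EE(w)$. By (\ref{eq:Q}) and (\ref{eq:Theta-small}), $|\Q(q_A,w)| \leq C |A| \sqrt{\eps \, \EE(w)}$. Therefore
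\[
\Q(f) \geq -C \eta |A|^2 - C |A| \sqrt{\eps \, \EE(w)} + \tfrac13 \EE(w) \geq -C \eta |A|^2 \geq -C \eta \Var f .
\]
This says that $\lambda_{1,e}(K) \geq 2n - C \eta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:continuity} and the continuity of the normalized position, Propositions \ref{prop:lower} and \ref{prop:upper} extend to $\K_e$. Apply the first to the normalized image of $K$, and the second to all linear images of $K$ of volume $V(B)$. Since $\delta$ is linearly invariant, both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stability}]
The first inequality in (\ref{eq:stability}) follows from $\kappa \geq \U$.

\medskip
\noindent \textbf{The second inequality.} By John's theorem and approximation, it suffices to show that $\Phi_n(d_{BM}(K,B) - 1) \leq C \eps$ for $K \in \B$. Let $s := \norm{h-1}_\infty \leq C$, so that $d_{BM}(K,B) - 1 \leq Cs$. We have
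\[
|\nabla_S h|^2 = |X|^2 - h^2 \leq (\max h)^2 - (\min h)^2 \leq Cs .
\]
So there is a cap $D$ of radius $r = c\sqrt{s}$ on which $h-1$ has constant sign and $|h-1| \geq s/2$. By (\ref{eq:H1}),
\[
s^2 \leq C \eps \norm{1_D / \sigma(D)}_{H^{-1}}^2 .
\]
The Green function of $1 - \Delta_S$ shows that the last factor is at most $C$, $C \log(e + 1/r)$ and $C r^{3-n}$ for $n=2$, $n=3$ and $n \geq 4$, respectively. Hence $\Phi_n(s) \leq C \eps$, as required.

\medskip
\noindent \textbf{Optimality.} Let $\phi$ be smooth and even, with $\Pi \phi = 0$ and $\norm{\phi}_{C^2} \leq c$. Define $K_t$ by $h_{K_t} = 1 + t\phi$ for $t \in [0,1]$, and put $K = K_1$. The derivative of $V(K_t)$ vanishes at $t=0$. Its second derivative is
\[
n V(B) \int \big( \phi^2 \tr U_t - \scalar{U_t \nabla_S \phi , \nabla_S \phi} \big) d\sigma ,
\]
where $U_t$ is the cofactor matrix of $D^2 h_{K_t}$, which is bounded. So $V(K)/V(B) = 1 + O(\norm{\phi}_{H^1}^2)$. Rescaling $K$ and applying Theorem \ref{thm:main}, we get $\delta(K) \leq C \norm{\phi}_{H^1}^2$.

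Let $d := d_{BM}(K,B) - 1$. There is a centered ellipsoid $E$ with $\norm{h_K^2 - h_E^2}_\infty \leq Cd$. Since $h_E^2$ is a quadratic form, applying $\Id - \Pi$ gives $\norm{2 \phi + (\Id - \Pi) \phi^2}_\infty \leq Cd$. As $\phi$ is small, $\norm{\phi}_\infty \leq Cd$.

It remains to find such $\phi \neq 0$ with $\norm{\phi}_\infty \to 0$ and $\norm{\phi}_{H^1}^2 \leq C \Phi_n(\norm{\phi}_\infty)$. Take $\phi = c (\phi_r - \Pi \phi_r)$ with $r \to 0$, where
\[
\phi_r(u) := \begin{cases} r \operatorname{Re} (u_1 + i u_2)^6 & n = 2 , \\ r^2 \log(r^2 + u_1^2 + u_2^2) & n = 3 , \\ r^2 \chi\big( (1 - u_n^2) / r^2 \big) & n \geq 4 , \end{cases}
\]
and $\chi$ is a fixed smooth bump function with $\chi(0) = 1$. In each case $\norm{\phi_r}_{C^2} \leq C$ and $\norm{\Pi \phi_r}_{C^2} = o(\norm{\phi_r}_\infty)$. The pair $(\norm{\phi_r}_\infty , \norm{\phi_r}_{H^1}^2)$ has order $(r,r^2)$, $(r^2 \log \frac1r , r^4 \log \frac1r)$ and $(r^2 , r^{n+1})$, respectively. This is the required relation.
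\end{proof}

\begin{rem} \label{rem:design}
Milman asked whether equality for all $\xi$ in his fourth-moment inequality characterizes ellipsoids in $\K_e$ \cite[Remark 4.3]{Milman}. The answer is negative in every dimension. Let $\{v_j\}$ be an origin-symmetric spherical $4$-design \cite{SZ}, and let $K$ be the convex hull of $B$ and the points $(1+s) v_j$, with $s > 0$ small. Then $h = 1$ on the support of $S_K$, and $S_K - S_B$ is a sum of congruent zonal signed measures centered at the $v_j$. By the Funk--Hecke formula, $S_K$ annihilates the harmonics of degrees $2$ and $4$. So $Y$ has the same moments as $\sigma$ up to order four, although $K$ is not an ellipsoid.
\end{rem}

\begin{rem} \label{rem:simplex}
For any $K \in \K^\infty_+$, the spectrum of $-\Delta_K$ begins with $\lambda_0 = 0$ and $\lambda_1 = \dots = \lambda_n = n-1$. For origin-symmetric $K$, (\ref{eq:Milman}) gives $\lambda_{n+1} \leq 2n$. Without symmetry there is no upper bound: if $K_i \in \K^\infty_+$ converge to a simplex with the origin in its interior, then $\lambda_{n+1}(K_i) \to \infty$.

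Otherwise, by Lemma \ref{lem:compact}, the first $n+2$ eigenfunctions would converge along a subsequence to linearly independent functions in $L^2(\sigma)$. The mean curvature measures of $K_i$ converge weakly to that of the simplex, which vanishes on the open facets. By (\ref{eq:mean-curvature}) and (\ref{eq:gradient}), each limit function is then constant on the radial projection of each facet. This is impossible, as there are only $n+1$ facets.
\end{rem}

\section{Implications for the even $L^p$-Minkowski problem} \label{sec:Lp}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
By \cite[Lemma 4.1]{BLYZ}, in the form stated in \cite[Proposition 1.3]{Milman}, a local minimum point satisfies $h_K^{1-p} S_K = a \mu$ for some $a > 0$. Let $L \in \K_e$ and $z = h_L / h_K$. For $t \geq 0$, $F_{\mu,p}(K + tL)$ is then an increasing function of
\[
G(t) := \frac1p \log \E (1 + tz)^p - \frac1n \log \frac{V(K + tL)}{V(K)} .
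\]
Since $V(K+tL)$ is a polynomial in $t$, the function $G$ is smooth. If $\Var z > 0$, then
\[
G'(0) = 0 , \qquad G''(0) = \big( \mathcal{R}(K,L) - (n-p) \big) \Var z .
\]
Local minimality forces $G''(0) \geq 0$. Hence $\lambda_{1,e}(K) \geq n-p$, that is, $\delta(K) \leq n+p$. The bounds now follow from Theorem \ref{thm:main} and Corollary \ref{cor:stability}. If $p=-n$, then $K$ is an ellipsoid, and for an ellipsoid $h_K^{n+1} S_K$ is a multiple of $\sigma$.
\end{proof}

\end{document}
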